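\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbf N}}
\newcommand{\lz}{{\mathbf 0}}
\newcommand{\lo}{{\mathbf 1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}{\bfseries Doubling and Roots in the Higher Dimensional
Thompson Groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4pt}

\tableofcontents

\section{Introduction}

Thompson's group \(V\) acts on the Cantor set \(C\) by replacing
prefixes.  In \cite{brin:hd}, Brin lets prefixes be replaced in \(d\)
coordinates at once and obtains a group \(dV\) acting on \(C^d\).  He
proves that \(2V\) is infinite, finitely generated and simple, and
that it is isomorphic to none of the simple groups \(V^+_{n,r}\) and
\(T^s_{n,r}\) of Higman \cite{higman} and Brown \cite{brown}.  These
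are subgroups of the Higman--Thompson groups \(V_{n,r}\), and
\(V=V_{2,1}\) is among them.

We give short proofs of all of these statements, starting from the
definitions and quoting no theorems.  Since it costs nothing extra, we
show that every \(dV\) is infinite, finitely generated and simple
(Theorem \ref{Simple}), and that for \(d\ge2\) it does not even embed
in any \(V_{n,r}\) (Theorem \ref{NoEmbed}).  Finite presentation,
which \cite{brin:hd} leaves to \cite{brin:pres}, is not treated here.

Simplicity is obtained in \cite{brin:hd} from a calculation with
generators and relations.  The shortest earlier proof that we know is
Brin's later one in \cite{brin:baker}.  A five step argument there
writes the baker's maps as products of transpositions.  This is
combined with an induction on patterns to show that transpositions
generate, and an argument of Rubin finishes the proof.

We keep Rubin's last step and replace the rest by one identity.
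\emph{Every} element is turned into its double, two half size copies
of itself side by side, by multiplying on each side by a permutation
of a finite grid.  So modulo transpositions an element is equal to its
own square, and is trivial.  This needs no induction, no preliminary
generating set and no separate treatment of baker's maps.  For a
baker's map the identity is Step 1 of \cite{brin:baker}, and the
cancellation that follows is modeled on Steps 4 and 5 there.
Comparing an element with its double is also the idea behind Cuntz's
calculation of the \(K\)-theory of \(\mathcal O_2\) in \cite{cuntz}.
What we have not found in the literature is the identity for an
arbitrary element of \(dV\).

The groups are told apart in \cite{brin:hd} by Rubin's reconstruction
theorem and an analysis of the dynamics of elements of \(V\).  We use
neither.  An element of infinite order in \(2V\) can have roots of all
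orders, and one in \(V_{n,r}\) cannot.  This obstruction is known.
The negative half is due to Higman \cite{higman} (see also
\cite{bcr}), and Kojima and Sheng \cite{ks} show that \(2V\) contains
the rationals and note the contrast with \(V\).  We prove only what is
needed.  The roots are given by a formula, and Higman's result is
proved by counting orbits.  The count uses the action of Farley
\cite{farley} and Hughes \cite{hughes}, and is a stripped down form of
the arguments of Haglund \cite{haglund} and Cornulier
\cite{cornulier} about cyclic groups that almost preserve a set.

\section{Defining \(dV\)}

Maps act on the left.  We fix \(d\ge1\), and put \(C=\{0,1\}^\N\) and
\(X=C^d\).

\subsection{Addresses}

An \emph{address} is a \(d\)-tuple of finite, possibly empty, words in
\(\{0,1\}\).  We identify an address \(u\) with the map \(z\mapsto
uz\) from \(X\) to \(X\) that attaches the words of \(u\) as prefixes
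to the coordinates of \(z\).  Composition of addresses is then
concatenation in each coordinate.  Every address is a product of
\emph{letters}, the \(2d\) addresses that contain just one digit.  The
two letters whose digit is in the first coordinate are written \(\lz\)
and \(\lo\).

The set \(uX\) is a \emph{brick}, and addresses are \emph{disjoint} if
their bricks are.  A \emph{partition} is a finite list of addresses
whose bricks partition \(X\).  The \emph{shape} \(|u|\in\N^d\) lists
the lengths of the words in \(u\), so that \(|uv|=|u|+|v|=|vu|\).  The
addresses of any one shape form a partition that we call a
\emph{grid}.

\subsection{The group}

Two partitions \(P=(p_i)\) and \(Q=(q_i)\) with the same index set
determine a homeomorphism \(g\) of \(X\) by \(gp_i=q_i\), that is, by
\(g(p_iz)=q_iz\) for all \(z\in X\).  We call \((P,Q)\) a \emph{table}
for \(g\).  The group \(dV\) consists of the homeomorphisms that have
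a table.

A table for \(g\) can be \emph{refined} by replacing a pair
\((p_i,q_i)\) with the pairs \((p_iw,q_iw)\), where \(w\) runs through
a grid.  Doing this for each \(i\), we can turn whichever of \(P\) and
\(Q\) we choose into any sufficiently fine grid.  In particular, the
range partition of one element can be made to match the domain
partition of another, so \(dV\) is closed under composition.

In \cite{brin:hd} the partitions are required to come from repeated
halving.  This gives the same group.  If we refine until \(P\) is a
grid, and again until \(Q\) is a grid, then \(P\) ends as a grid with
each brick cut into a grid, and both partitions come from repeated
halving.

Permuting the bricks of a grid gives an element of \(dV\).  Thus
\(dV\) contains every finite group and is infinite.

\subsection{Transpositions}

For disjoint addresses \(u\) and \(v\), the \emph{transposition}
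\(\tau(u,v)\in dV\) exchanges \(uz\) with \(vz\) for all \(z\) and
fixes all other points.  Directly from the definition,
\begin{align}
\tau(u,v)&=\prod_w\tau(uw,vw)
  &&\text{if \(w\) runs through a grid,}\label{Split}\\
g\,\tau(u,v)\,g^{-1}&=\tau(gu,gv)
  &&\text{if \(g\in dV\) and \(gu\), \(gv\) are addresses.}\label{Conj}
\end{align}
Let \(S\) be the subgroup generated by the transpositions.  Given
\(g\), a fine enough grid in \eqref{Split} lets us apply \eqref{Conj}
to every factor.  So \(S\) is normal in \(dV\).  We write \(\equiv\)
for equality in \(dV/S\).

\begin{lemma}\label{Shape} An element with a table in which
\(|p_i|=|q_i|\) for all \(i\) is in \(S\).  \end{lemma}

\begin{proof} Refining preserves the hypothesis.  Once \(P\) is a
grid, \(Q\) is the same grid in some order, and a permutation of a
finite set is a product of transpositions.  \end{proof}

\section{Generators for \(dV\)}

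\subsection{Doubling}

For \(g\in dV\) and an address \(u\), let \(g_u\in dV\) be the copy of
\(g\) on the brick \(uX\).  It takes \(uz\) to \(u\,g(z)\) and fixes
the points outside \(uX\).  The \emph{double} of \(g\) is \(g_\lz
g_\lo\).

\begin{lemma}\label{Double} Every \(g\in dV\) satisfies \(g\equiv
g_\lz g_\lo\).  \end{lemma}

\begin{proof} Let \((P,Q)\) be a table for \(g\).  As \(a\) runs
through \(\{\lz,\lo\}\), the addresses \(p_ia\) form a partition and
so do the addresses \(ap_i\).  Define \(\theta_P\), and likewise
\(\theta_Q\), by
\[
\theta_P(p_iaz)=ap_iz,\qquad\qquad \theta_Q(q_iaz)=aq_iz.
\]
Both are in \(S\) by Lemma \ref{Shape}.  Now
\[
\theta_Q\,g=g_\lz g_\lo\,\theta_P,
\]
since each side takes \(p_iaz\) to \(aq_iz\).  \end{proof}

\begin{prop}\label{TransGen} The transpositions generate \(dV\).
\end{prop}

\begin{proof} Let \(g\) be in \(dV\).  If \(u\) is disjoint from
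\(\lo\), then \(\tau(u,\lo)\) conjugates \(g_u\) to \(g_\lo\).  Hence
\[
g_\lz\equiv g_{\lz\lz}\equiv g_{\lz\lo}\equiv g_\lo.
\]
The homomorphism \(h\mapsto h_\lz\) takes transpositions to
transpositions, so we may apply it to Lemma \ref{Double} and get
\(g_\lz\equiv g_{\lz\lz}g_{\lz\lo}\).  This says \(g_\lo\equiv
g_\lo^2\).  Therefore \(g_\lo\equiv\id\), and \(g\equiv g_\lz
g_\lo\equiv\id\).  \end{proof}

\subsection{A finite generating set}

Finite generation for all \(d\) is contained in the presentations of
\cite{hm} and \cite{quick}, and the second of these is built on
transpositions.  If relations are not wanted, then the following is
enough.  Let \((c_1,c_2,c_3)\) be the partition
\((\lz\lz,\lz\lo,\lo)\).

\begin{prop}\label{FinGen} The group \(dV\) is generated by the
finitely many transpositions \(\tau(c_i,c_ja)\) in which \(i\ne j\)
and \(a\) is a letter or the empty address.  \end{prop}

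\begin{proof} Let \(H\) be the subgroup that these generate.  If
\(\{i,j,k\}=\{1,2,3\}\) and \(a\) is a letter, then \(\tau(c_k,c_ja)\)
conjugates \(\tau(c_i,c_kw)\) to \(\tau(c_i,c_jaw)\).  By induction on
the number of letters in \(w\), the subgroup \(H\) contains
\(\tau(c_i,c_jw)\) for every address \(w\) and all \(i\ne j\).

By \eqref{Split}, every transposition is a product of transpositions
\(\tau(u,v)\) where \(u=c_iu'\) and \(v=c_jv'\) for some \(i\) and
\(j\), possibly equal.  With \(k\notin\{i,j\}\) we have
\[
\tau(u,v)=\tau(c_k,u)\,\tau(c_k,v)\,\tau(c_k,u)\in H.
\]
So \(H=dV\) by Proposition \ref{TransGen}.  \end{proof}

\section{Simplicity of \(dV\)}

The next proof is a variant of the argument of Rubin that is recorded
for \(V\) in the last section of \cite{brin:hd}.

\begin{prop}\label{Normal} A non-trivial normal subgroup \(N\) of
\(dV\) contains every transposition.  \end{prop}

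\begin{proof} Call an address \emph{thin} if its first word has length
at least three.  Take \(f\ne\id\) in \(N\).  A small enough brick
around a point moved by \(f\) gives disjoint thin addresses \(u\) and
\(v\) with \(fu=v\).  Then \(N\) contains the commutator
\[
f\,\tau(u\lz,u\lo)\,f^{-1}\,\tau(u\lz,u\lo)
  =\tau(v\lz,v\lo)\,\tau(u\lz,u\lo).
\]
Conjugation by \(\tau(u\lo,v\lz)\) turns this into
\(\tau(u\lo,v\lo)\,\tau(u\lz,v\lz)=\tau(u,v)\).

Let \(u'\) and \(v'\) be any disjoint thin addresses.  Among the eight
addresses of shape \((3,0,\ldots,0)\) there are two, \(p\) and \(q\),
that are disjoint from all of \(u\), \(v\), \(u'\) and \(v'\).  Now
\(\tau(u,p)\tau(v,q)\) conjugates \(\tau(u,v)\) to \(\tau(p,q)\), and
\(\tau(u',p)\tau(v',q)\) conjugates that to \(\tau(u',v')\).  So
\(\tau(u',v')\) is in \(N\), and by \eqref{Split} every transposition
is in \(N\).  \end{proof}

We have seen that \(dV\) is infinite, so Propositions \ref{TransGen},
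\ref{FinGen} and \ref{Normal} prove our first theorem.

\begin{thm}\label{Simple} For every \(d\ge1\), the group \(dV\) is
infinite, finitely generated and simple.  \end{thm}

\section{Roots in \(dV\)}

A second coordinate can be used as a counter.  This is the familiar
way of extracting a root by building a tower.

\begin{lemma}\label{Roots} If \(d\ge2\), then \(dV\) has an element of
infinite order that is a \(k\)-th power for every \(k\ge1\).
\end{lemma}

\begin{proof} We write out the case \(d=2\); any further coordinates
are left unchanged.  Let \(f\in V\) replace the prefixes \(00\),
\(01\), \(1\) by \(0\), \(10\), \(11\), respectively.  Since
\(f^m(1x)=1^{m+1}x\), the element \(g(x,y)=(f(x),y)\) of \(2V\) has
infinite order.  Given \(k\), choose words \(w_1,\ldots,w_k\) so that
the sets \(w_iC\) partition \(C\), and define \(h\in2V\) by
\[
h(x,w_iy)=\begin{cases}(x,\,w_{i+1}y), & i<k,\\
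(f(x),\,w_1y), & i=k.\end{cases}
\]
In \(k\) steps the index \(i\) goes once around, and \(f\) is applied
exactly once.  Thus \(h^k=g\).  \end{proof}

\section{Roots in \(V_{n,r}\)}

Fix \(n\ge2\) and \(r\ge1\).  This section is devoted to the following
result of Higman.

\begin{prop}\label{FewRoots} An element of infinite order in
\(V_{n,r}\) is a \(k\)-th power in \(V_{n,r}\) for only finitely many
\(k\ge1\).  \end{prop}

An embedding would preserve the property in Lemma \ref{Roots}, so our
second theorem is an immediate consequence.

\begin{thm}\label{NoEmbed} If \(d\ge2\), then \(dV\) is not isomorphic
to a subgroup of any \(V_{n,r}\).  In particular, \(2V\) is not
isomorphic to \(V\), to any \(V^+_{n,r}\), or to any \(T^s_{n,r}\).
\end{thm}

\subsection{Nodes as maps}

Let \(\Xi=\{0,\ldots,n-1\}^\N\) and \(\Omega=\{1,\ldots,r\}\times
\Xi\).  A \emph{node} is one of the symbols \(1,\ldots,r\) followed by
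a finite word in \(\{0,\ldots,n-1\}\).  The nodes form \(r\) infinite,
rooted, \(n\)-ary trees.  As with addresses, we identify a node \(w\)
with the map \(z\mapsto wz\) from \(\Xi\) to \(\Omega\).  The finite
lists of nodes whose images partition \(\Omega\) are the lists of
leaves of finite forests of \(r\) rooted \(n\)-ary trees.  The group
\(V_{n,r}\) consists of the maps \(g:\Omega\to\Omega\) given by
\(gp_i=q_i\) for two such lists \((p_i)\) and \((q_i)\).

Let \(V_{n,r}\) act by composition on the set \(Y\) of all maps from
\(\Xi\) to \(\Omega\), and let \(A\subseteq Y\) be the set of nodes.
Put
\[
E(g)=\{w\in A\mid gw\notin A\}.
\]

\begin{lemma}\label{Proper} Each \(E(g)\) is finite, and for each
\(m\) there are only finitely many \(g\in V_{n,r}\) with
\(|E(g)|\le m\).  \end{lemma}

\begin{proof} If \(gw\) is a node, then \(g\) also takes every
descendant of \(w\) to a node.  All but finitely many nodes descend
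from some \(p_i\), so \(E(g)\) is finite.  Also, \(E(g)\) contains the
ancestors of each of its members.  Hence if \(|E(g)|\le m\), then
\(g\) takes each of the \(rn^m\) nodes of depth \(m\) to a node.
These images determine \(g\), and they are the leaves of one of the
finitely many forests with \(rn^m\) leaves.  \end{proof}

\subsection{Counting orbits}

\begin{proof}[Proof of Proposition \ref{FewRoots}] Let \(g\) have
infinite order.  Call an orbit \(O\) of \(\langle g\rangle\) in \(Y\)
\emph{split} if both \(O\cap A\) and \(O-A\) are infinite.

\emph{There are finitely many split orbits.}  A split orbit has two
consecutive points of which exactly one is in \(A\), so it meets the
finite set \(E(g)\cup E(g^{-1})\).

\emph{There is at least one split orbit.}  Let \(O_1,\ldots,O_t\) be
the orbits that meet \(E(g)\), and let \(m\ge1\).  If \(w\) is in
\(E(g^m)\), then one of \(w,gw,\ldots,g^{m-1}w\) is in \(E(g)\), so
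\(w\) is in some \(O_j\).  The set \(E(g^m)\cap O_j\) lies in
\(O_j\cap A\), and \(g^m\) injects it into \(O_j-A\).  Therefore
\[
|E(g^m)|\le\sum_{j=1}^t\min\bigl(|O_j\cap A|,\,|O_j-A|\bigr).
\]
If no orbit were split, this would be a finite bound independent of
\(m\), and \(g\) would have finite order by Lemma \ref{Proper}.

\emph{If \(h^k=g\), then there are at least \(k\) split orbits.}  Let
\(O\) be split and take \(y\in O\).  Since \(O\) is infinite, the
points \(h^jy\) with \(j\) an integer are all different.  Sorting them
by \(j\) modulo \(k\) shows that \(O,hO,\ldots,h^{k-1}O\) are \(k\)
different orbits of \(\langle g\rangle\).  They are all split, because
\(E(h^i)\) and \(E(h^{-i})\) are finite and so \(h^i\) moves only
finitely many points out of \(A\) or into \(A\).

Thus \(k\le|E(g)|+|E(g^{-1})|\) whenever \(g\) is a \(k\)-th power.
\end{proof}

\subsection{The scope of Theorem \ref{NoEmbed}}

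Lemma \ref{Roots} holds in every dimension above one, so it does not
separate the groups \(dV\) with \(d\ge2\) from each other.  That is
done by Bleak and Lanoue \cite{bl} using Rubin's theorem.  Matte Bon
\cite{mattebon} proves the stronger fact that \(dV\) never embeds in
\(d'V\) when \(d'<d\).

\end{document}
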